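\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}[1]{_{\langle #1 \rangle}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf A short proof of the unique solvability of the main equation\\[0.2cm]
for higher-order inverse spectral problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
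\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko reduced the inverse spectral problem for higher-order differential operators with distribution coefficients to a linear equation in the space of bounded sequences. She showed that the operator of this equation is a compact perturbation of the identity and has an explicit inverse. We give a simpler proof of this theorem under the same hypotheses. The adjoint problem is not used. The poles of the matrix of Weyl solutions and of its inverse are read off from one block Gauss factorization. The estimates for the operator, which the original paper leaves to the literature, follow from the constancy of a determinant and the Schwarz lemma.

\vspace{0.5cm}

\section{Introduction}

We deal with the inverse spectral problem for the system
\begin{equation} \label{sys}
Y'(x) = (F(x) + \la e_n e_1^T)\, Y(x), \quad x \in (0,1).
\end{equation}
Here $n \ge 2$, $e_k$ are the coordinate vectors of $\mathbb C^n$, and $F = [f_{k,j}]_{k,j=1}^n$ lies in the class $\mathfrak F_n$ given by
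$$
f_{k,j} = \de_{k+1,j} \ \ (k<j), \qquad f_{k,k} \in L_2(0,1), \qquad f_{k,j} \in L_1(0,1) \ \ (k>j), \qquad \operatorname{trace} F = 0.
$$
Differential equations of order $n$ with integrable or distribution coefficients take this form when the quasi-derivatives of the unknown function are collected in the vector $Y$ (see \cite{MS16, Bond22}). Our aim is a short and complete proof of the main theorem of \cite{Bond22}. This is Theorem~3.6 of the arXiv version, whose numbering we follow, and Theorem~\ref{thm:main} below.

\subsection{Historical background}

For $n > 2$, the standard way to linearize the inverse problem is the method of spectral mappings. It grew out of the work of Leibenzon \cite{Leib66} and was developed by Yurko \cite{Yur02} for regular coefficients. Bondarenko proved uniqueness theorems for distribution coefficients in \cite{Bond21}. In \cite{Bond22} she derived the linear \emph{main equation} for an arbitrary $F \in \mathfrak F_n$ and proved its unique solvability.

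Later work on local solvability \cite{Bond23}, on the characterization of spectral data \cite{Bond24}, and on uniform stability \cite{Bond26} builds on this construction. In \cite{Bond24}, solvability is obtained by a separate argument for self-adjoint data that are not assumed to come from an operator. For the general case, the recent paper \cite{Bond26} still refers to \cite{Bond22}, and we know of no other proof.

\subsection{Problem statement and methods}

For $a = 0,1$, let $p_{1,a}, \dots, p_{n,a}$ be a permutation of $0, \dots, n-1$. Let $U_a$ be an $(n \times n)$ matrix whose $s$-th row has $1$ in column $p_{s,a}+1$ and zeros to the right of it. The triple $\mathcal L = (F, U_0, U_1)$ is called a \emph{problem}.

Let $\mathcal C(x,\la)$ be the fundamental matrix of \eqref{sys} with $\mathcal C(0,\la) = U_0^{-1}$. Its determinant is constant and equals $\pm 1$, so $\mathcal C$ and $\mathcal C^{-1}$ are entire in $\la$. Put $A(\la) := U_1 \mathcal C(1,\la)$. For $k = \overline{1,n-1}$, let $\Delta_k(\la)$ be the determinant of the lower right $(n-k) \times (n-k)$ block of $A(\la)$, and let $\Lambda_k = \{\la_{l,k}\}_{l \ge 1}$ be its zeros. Put $\Lambda_0 = \Lambda_n = \varnothing$ and $\Lambda := \bigcup_k \Lambda_k$. We write $\mathcal L \in W$ if each $\Delta_k$ has only simple zeros.

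For $\la \notin \Lambda_k$, the \emph{Weyl solution} $\Phi_k(x,\la)$, $k = \overline{1,n}$, is the unique vector solution of \eqref{sys} with
\begin{equation} \label{bc}
e_j^T U_0 \Phi_k(0,\la) = \de_{j,k} \ \ (j \le k), \qquad e_j^T U_1 \Phi_k(1,\la) = 0 \ \ (j > k).
\end{equation}
Let $\Phi$ be the matrix with the columns $\Phi_k$, and let $\phi := e_1^T \Phi$. The \emph{Weyl matrix} $M(\la)$ is defined by $\Phi = \mathcal C M$. Conditions \eqref{bc} say precisely that
\begin{equation} \label{gauss}
M \ \text{is unit lower triangular and} \ AM \ \text{is upper triangular}.
\end{equation}
Denote by $f\lc{j}(\la_0)$ the coefficient of $(\la - \la_0)^j$ in the Laurent series of $f$, and put
$$
\mathcal N(\la_0) := [M\lc{0}(\la_0)]^{-1} M\lc{-1}(\la_0).
$$
This matrix is strictly lower triangular and vanishes for $\la_0 \notin \Lambda$. The inverse problem is to find $\phi$ from the \emph{spectral data} $\{\la_0, \mathcal N(\la_0)\}_{\la_0 \in \Lambda}$. To solve it, one takes a known problem $\tilde{\mathcal L}$ and constructs from it and from the data the main equation $(\mathbf I - \tilde R(x)) \psi(x) = \tilde\psi(x)$, where $\psi(x)$ encodes the values of $\phi$ at the eigenvalues.

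The proof in \cite{Bond22} introduces an adjoint problem, with its own quasi-derivatives, boundary forms, Weyl solutions and spectral data, and ties it to $\mathcal L$ by a Lagrange identity. The structure of $\mathcal N(\la_0)$ is found by induction. The operator $\tilde R(x)$ is controlled by six estimates \cite[Lemma~3.5]{Bond22}, for whose proof the reader is sent to the technique of \cite[Section~2.3.3]{Yur02}. We replace these parts by three observations.

\begin{enumerate}
\item By \eqref{gauss}, the $k$-th column of $M$ and the $(k+1)$-th row of $M^{-1}$ come from one matrix, whose denominator is $\Delta_k$. This gives all the information on poles (Lemma~\ref{lem:poles}).
\item After normalization, $\Phi$ is a bounded matrix with determinant $\pm 1$. Hence the bound for $\Phi^{-1}$ needs no separate argument (Lemma~\ref{lem:growth}).
\item Each entry of $\tilde R(x)$ results from applying two functionals, one in each variable, to a single kernel. Both are estimated by the Schwarz lemma on circles that avoid all the poles (Lemma~\ref{lem:est}).
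\end{enumerate}

The rest is not new. The residue identities of Lemma~\ref{lem:res} are the core of Yurko's method, and the definitions of $\psi$ and $R$ are those of \cite{Bond22}. The bound for the columns of $\Phi$ is known \cite{Yur02, Bond21}, and we reprove it by the classical determinant computation \cite{Nai68}. Triangular factorization of fundamental matrices is familiar from scattering theory on the line \cite{BDT88}. We quote two results, Propositions~\ref{prop:birk} and~\ref{prop:asympt}, which are also taken as known in \cite{Bond22}. No lemma of \cite{Bond22} is used.

Section~\ref{sec:prelim} treats the poles and the growth of $\Phi$ and $\Phi^{-1}$. In Section~\ref{sec:main} we construct the main equation and prove the theorem. Section~\ref{sec:concl} is a summary.

\section{Preliminaries} \label{sec:prelim}

The following \textbf{conventions} apply from now on.

\begin{enumerate}
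\item $\mathcal L, \tilde{\mathcal L} \in W$ are two problems with the same numbers $p_{s,a}$. A tilde marks the objects of $\tilde{\mathcal L}$, and $\mathcal I := \Lambda \cup \tilde\Lambda$.
\item The point $x \in [0,1]$ is fixed and is usually omitted.
\item $\Psi := \Phi^{-1}$, and $\Psi_k$ is the $k$-th row of $\Psi$.
\item $p_k := p_{k,0}$, \ $\sigma_k := \pi / \sin\frac{\pi k}{n}$, \ $\Theta(t) := \diag\{1, t, \dots, t^{n-1}\}$, \ $r = r(\la) := \max\{1, |\la|^{1/n}\}$.
\item $c$ and $C$ are positive constants independent of $\la$ and of the indices. We write $a \asymp b$ if $ca \le b \le Ca$.
\end{enumerate}

\subsection{Known asymptotics}

Put $\la = \rho^n$, where $\rho$ lies in one of the sectors $0 \le \arg\rho \le \pi/n$ and $\pi/n \le \arg\rho \le 2\pi/n$. In each sector, number the roots of $\om^n = 1$ so that $\re \rho\om_1 \le \dots \le \re \rho\om_n$.

\begin{prop}[{\cite{SS20}; see also \cite[Sections 2, 3]{Bond22a}}] \label{prop:birk}
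For large $\rho$ in either sector, the system \eqref{sys} has linearly independent solutions $Y_1, \dots, Y_n$ such that
$$
e_j^T Y_s(t,\rho) = \rho^{j-1} e^{\rho\om_s t} (\om_s^{j-1} + o(1)), \quad \rho \to \infty,
$$
uniformly in $t \in [0,1]$ and in $\arg\rho$.
\end{prop}

\begin{prop}[{\cite[Theorems 1.1, 6.2]{Bond22a}}] \label{prop:asympt}
The zeros of $\Delta_k$ can be numbered so that they and the residues $\be_{l,k} := \Res_{\la = \la_{l,k}} M_{k+1,k}(\la)$ satisfy
$$
\la_{l,k} = (-1)^{n-k} \bigl(\sigma_k (l + \chi_k + \varkappa_{l,k})\bigr)^n, \qquad
\be_{l,k} = l^{\,n-1+p_{k+1}-p_k} (\be_k^0 + \varkappa_{l,k}^0),
$$
where $\{\varkappa_{l,k}\}, \{\varkappa^0_{l,k}\} \in l_2$, and the constants $\chi_k$, $\be_k^0$ depend only on $n$, $k$ and $\{p_{s,a}\}$.
\end{prop}

We use this numbering. For the generality in which Proposition~\ref{prop:asympt} holds, see Remark~\ref{rem:class}.

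\subsection{Poles of the Weyl solutions}

\begin{lem} \label{lem:poles}
(i) The poles of $\Phi_k$ lie in $\Lambda_k$, the poles of $\Psi_k$ lie in $\Lambda_{k-1}$, and all of them are simple.

(ii) If a matrix function $H$ of suitable size is holomorphic at $\la_0$, then at this point
$$
(H\Phi)\lc{-1} = (H\Phi)\lc{0}\, \mathcal N(\la_0), \qquad (\Psi H)\lc{-1} = -\mathcal N(\la_0)\, (\Psi H)\lc{0}.
$$

(iii) If $\la_0 \notin \Lambda_k$, then $\mathcal N_{s,j}(\la_0) = 0$ for $j \le k < s$.
\end{lem}

\begin{proof}
(i) Put $K := M^{-1}$. Fix $k \in \{1, \dots, n-1\}$ and split all matrices into blocks after the $k$-th row and column. We mark the blocks by upper indices. By \eqref{gauss}, $A^{21} M^{11} + A^{22} M^{21} = 0$. Therefore
$$
M^{21} = B M^{11}, \qquad K^{21} = -K^{22} B, \qquad \text{where } B := -(A^{22})^{-1} A^{21}.
$$
The last column of $M^{11}$ and the first row of $K^{22}$ are coordinate vectors. So the nonconstant entries in the $k$-th column of $M$ and in the $(k+1)$-th row of $K$ are entries of $\pm B$, and $\Delta_k B$ is entire. The $n$-th column of $M$ and the first row of $K$ are constant. Since $\Phi = \mathcal C M$ and $\Psi = K \mathcal C^{-1}$, this proves (i).

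(ii) Write $z = \la - \la_0$ and $\mathcal N = \mathcal N(\la_0)$. The matrices $M\lc{0}$ and $K\lc{0}$ are unit lower triangular, and $M\lc{-1} = M\lc{0} \mathcal N$. The coefficient of $z^{-1}$ in $MK = I$ gives $K\lc{-1} = -\mathcal N K\lc{0}$, and then the coefficient of $z^{-2}$ gives $\mathcal N^2 = 0$. Hence $M(I - \mathcal N/z)$ and $(I + \mathcal N/z)K$ are holomorphic at $\la_0$. So are $H\Phi\,(I - \mathcal N/z)$ and $(I + \mathcal N/z)\Psi H$, and the vanishing of their residues is (ii).

(iii) Here $H := [-B \ \ I]\, \mathcal C^{-1}$ is holomorphic at $\la_0$, and $H\Phi = [0 \ \ M^{22}]$. The first block of the first identity in (ii) reads $0 = M^{22}\lc{0}\, \mathcal N^{21}$. Thus $\mathcal N^{21} = 0$.
\end{proof}

\subsection{Growth of the Weyl solutions}

Let $h_1(\la) \le \dots \le h_n(\la)$ be the real parts of the $n$-th roots of $\la$, and put
$$
W_k(\la) := r(\la)^{-p_k} \exp(x h_k(\la)).
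$$
Call a set $Z \subset \mathbb C$ \emph{sparse} if the number of $z \in Z$ with $t \le r(z) \le t+1$ is bounded uniformly in $t$. By Proposition~\ref{prop:asympt}, $\mathcal I$ is sparse.

\begin{lem} \label{lem:growth}
There is a sparse set $Z \supset \mathcal I$ with the following property. For every $\de > 0$, on the set
$$
\mathcal G := \{ \la \colon |\la - z| \ge \de\, r(\la)^{n-1} \ \text{for all } z \in Z \}
$$
we have
\begin{equation} \label{growth}
\| \Theta(r)^{-1} \Phi_k \| \le C W_k, \qquad \| \Psi_k \Theta(r) \| \le C / W_k, \qquad k = \overline{1,n},
\end{equation}
the same estimates for $\tilde{\mathcal L}$, and
\begin{equation} \label{limit}
\Theta(r)^{-1} \Phi \tilde\Psi\, \Theta(r) \to I, \quad \la \to \infty.
\end{equation}
\end{lem}

\begin{proof}
On bounded parts of $\mathcal G$, the estimates hold by continuity. Let $\la = \rho^n$ be large, with $\rho$ in one of the two sectors. Then $h_k(\la) = \re \rho\om_k$. Define the matrix $X$ by
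$$
\Phi = \Theta(\rho)\, X \diag\{ \rho^{-p_k} e^{\rho\om_k x} \}_{k=1}^n.
$$
Since $\sum \om_k = 0$ and $(p_k)$ is a permutation of $0, \dots, n-1$, we have $\det X = \det\Phi = \pm 1$. It suffices to show that $X = X^0 + o(1)$ on $\mathcal G$, where $X^0$ is bounded and is the same for both problems. Indeed, then $X^{-1}$ and $\tilde X^{-1}$ are bounded by Cramer's rule and $X \tilde X^{-1} \to I$, which gives \eqref{growth} and \eqref{limit}.

Fix $k$. Put $a_s := 0$ for $s \le k$ and $a_s := 1$ for $s > k$, and let
$$
q_s := p_{s,a_s}, \qquad g_s(t) := \exp\bigl(\rho(\om_s - \om_k)(t - a_s)\bigr).
$$
Then $|g_s| \le 1$ on $[0,1]$. Write $\Phi_k = \rho^{-p_k} \sum_s c_s g_s(0) Y_s$. By Proposition~\ref{prop:birk},
$$
X_{j,k} = \sum_{s=1}^n c_s\, g_s(x) (\om_s^{j-1} + o(1)),
$$
and conditions \eqref{bc} become
\begin{equation} \label{lin}
\sum_{s=1}^n c_s\, g_s(a_j) (\om_s^{q_j} + o(1)) = \de_{j,k}, \quad j = \overline{1,n}.
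\end{equation}
Apart from the terms $o(1)$, these formulas do not depend on the problem, and their coefficients are bounded. So we only have to bound the determinant of \eqref{lin} away from zero.

At most two of the points $\rho\om_s$ share a real part, so $\re \rho(\om_{s+2} - \om_s) \ge c|\rho|$. Expand the determinant along the first $k$ rows. Every choice of columns other than $\{1, \dots, k\}$ and $\{1, \dots, k-1, k+1\}$ contains a factor $e^{\rho(\om_s - \om_{s'})}$ with $s' \ge s+2$, which tends to zero. Hence the determinant equals
\begin{equation} \label{det}
\alpha + \alpha' e^{\rho(\om_k - \om_{k+1})} + o(1), \qquad \alpha = \det[\om_s^{q_j}]_{j,s \le k} \cdot \det[\om_s^{q_j}]_{j,s > k},
\end{equation}
where $\alpha'$ is a constant, and the second term is absent for $k = n$. The roots $\om_1, \dots, \om_k$ fill an arc of the circle, so in a suitable order they form a geometric progression with ratio $e^{2\pi i/n}$. The same is true of $\om_{k+1}, \dots, \om_n$. Each factor of $\alpha$ is therefore a nonzero multiple of a Vandermonde determinant with distinct nodes $e^{2\pi i q_j/n}$. Thus $\alpha \ne 0$.

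The zeros of $\alpha + \alpha' e^{\rho(\om_k - \om_{k+1})}$, if there are any, form an arithmetic progression. Let $Z$ consist of $\mathcal I$ and the $n$-th powers of these zeros, for all $k$ and both sectors. This set is sparse. If $\la \in \mathcal G$ is large, then $\rho$ is at distance at least $c$ from the zeros. By the periodicity of the exponential, \eqref{det} is then bounded away from zero.
\end{proof}

For all $\la$ and $z$ we have $|\la - z| \ge |r(\la)^n - r(z)^n| \ge \max\{r(\la), r(z)\}^{n-1} |r(\la) - r(z)|$. Together with the definition of $\mathcal G$, this gives
\begin{equation} \label{dist}
|\la - z| \ge c \max\{r(\la), r(z)\}^{n-1} \bigl(1 + |r(\la) - r(z)|\bigr), \qquad \la \in \mathcal G, \ z \in Z.
\end{equation}
We fix $\de$ so small that $\mathcal G$ contains

\begin{itemize}
\item for each $N \ge 1$, a circle $\Gamma_N$ with centre $0$ and radius in $[N^n, (N+1)^n]$;
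\item for each $(l,k)$, a circle $\ga_{l,k}$ with centre $\la_{l,k}$ and radius in $[l^{n-1}, 2l^{n-1}]$.
\end{itemize}
This is possible. On each of the annuli swept by the admissible circles, $r(\la)$ ranges over an interval of bounded length. So only a bounded number of points of $Z$ can violate the inequality defining $\mathcal G$ there, and each of them rules out a fraction $O(\de)$ of the admissible radii.

\begin{remark} \label{rem:class}
In \cite{Bond22a}, Proposition~\ref{prop:asympt} is stated for matrices associated with differential expressions, while \cite{Bond22, Bond24} use it on the whole class $\mathfrak F_n$. The computation above justifies this. Compare $\mathcal L$ with the problem $\mathcal L^0$ that has $F = [\de_{k+1,j}]$ and $U_a = [\de_{j,p_{s,a}+1}]$, which is covered by \cite{Bond22a}. In the definition of $Z$, replace $\mathcal I$ by the eigenvalues $\la^0_{l,k}$ of $\mathcal L^0$. As above, choose circles in $\mathcal G$ around $\la_{l,k}^0$ with radii in $[cl^{n-1}, 2cl^{n-1}]$, where $c$ is so small that the discs are disjoint for fixed $k$ and large $l$. On these circles the terms $o(1)$ are $O(\epsilon_l)$ with $\{\epsilon_l\} \in l_2$ \cite[Section~3]{Bond22a}.

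The determinant of \eqref{lin} is $\Delta_k(1 + o(1))$ times a factor common to both problems. Hence $\Delta_k / \Delta_k^0 \to 1$ on $\mathcal G$, and by Rouch\'e's theorem the $l$-th circle encloses exactly one zero $\la_{l,k}$ for large $l$. Integrating $\log(\Delta_k/\Delta_k^0) = O(\epsilon_l)$ and $M_{k+1,k} - M^0_{k+1,k} = O(\epsilon_l l^{p_{k+1}-p_k})$ over this circle, we get
$$
\la_{l,k} - \la_{l,k}^0 = O(\epsilon_l l^{n-1}), \qquad \be_{l,k} - \be_{l,k}^0 = O(\epsilon_l l^{n-1+p_{k+1}-p_k}).
$$
Rouch\'e's theorem on $\Gamma_N$ shows that the remaining zeros are exactly as many as the remaining indices.
\end{remark}

\section{Main equation} \label{sec:main}

\subsection{Contour integration}

Let $V$ be the set of triples $v = (l,k,\eps)$ with $l \ge 1$, $k = \overline{1,n-1}$, $\eps \in \{0,1\}$. Put
$$
\la_{l,k,0} := \la_{l,k}, \qquad \la_{l,k,1} := \tilde\la_{l,k}, \qquad \mathcal N_0 := \mathcal N, \qquad \mathcal N_1 := \tilde{\mathcal N}.
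$$
For meromorphic matrix functions $f$ with $n$ columns and $g$ with $n$ rows, define
$$
E_v f := f\lc{0}(\la_v)\, e_{k+1}, \qquad S_v g := e_{k+1}^T \mathcal N_\eps(\la_v)\, g\lc{0}(\la_v).
$$
Both operations are given by Cauchy integrals over a small circle around $\la_v$. Put
$$
D(\mu,\la) := \frac{\Psi(\mu)\Phi(\la)}{\la - \mu}, \qquad P_v(\la) := S_v D(\cdot,\la).
$$
Define $\tilde D$ and $\tilde P_v$ in the same way from $\tilde\Phi$, with the same $S_v$. In the notation of \cite{Bond22}, $\varphi_v = E_v\phi$ and $G_{u,v} = E_v P_u$.

\begin{lem} \label{lem:res}
For $\la \notin \mathcal I$ and $u \in V$,
\begin{equation} \label{res}
\phi(\la) - \tilde\phi(\la) = \sum_{v \in V} (-1)^\eps (E_v \phi) \tilde P_v(\la), \qquad
P_u(\la) - \tilde P_u(\la) = \sum_{v \in V} (-1)^\eps (E_v P_u) \tilde P_v(\la).
\end{equation}
Each series is the limit, as $N \to \infty$, of the sums over $\la_v$ inside $\Gamma_N$. The limits are locally uniform in $\la$.
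\end{lem}

\begin{proof}
Let $f = \phi$ or $f = D(\mu,\cdot)$, where $\mu \notin \mathcal I$, $\mu \ne \la$, and let $g = \tilde D(\cdot,\la)$. By Lemma~\ref{lem:poles}(i) and (ii), the residue of $fg$ at $\la_0 \in \mathcal I$ is
$$
f\lc{-1}\, g\lc{0} + f\lc{0}\, g\lc{-1} = f\lc{0} \bigl(\mathcal N(\la_0) - \tilde{\mathcal N}(\la_0)\bigr) g\lc{0} = \sum_{v \colon \la_v = \la_0} (-1)^\eps (E_v f) \tilde P_v(\la).
$$
The last step uses that the first row of $\mathcal N(\la_0)$ is zero and that, by Lemma~\ref{lem:poles}(iii), its $(k+1)$-th row is zero unless $\la_0 \in \Lambda_k$. The same holds for $\tilde{\mathcal N}$.

With $\mathcal P := \Phi\tilde\Psi$, the product $f(\zeta) g(\zeta)$ equals, in the two cases,
$$
\frac{e_1^T \mathcal P(\zeta) \tilde\Phi(\la)}{\la - \zeta} \qquad \text{and} \qquad \frac{\Psi(\mu) \mathcal P(\zeta) \tilde\Phi(\la)}{(\zeta - \mu)(\la - \zeta)}.
$$
By \eqref{limit}, $e_1^T \mathcal P(\zeta) \to e_1^T$ and $\mathcal P(\zeta) = O(|\zeta|^{1-1/n})$ on the circles $\Gamma_N$. So $\frac{1}{2\pi i}\oint_{\Gamma_N} fg \, d\zeta$ tends to $-\tilde\phi(\la)$ and to $0$, respectively, locally uniformly in $\la$ and $\mu$. The residues outside $\mathcal I$ add up to $-\phi(\la)$ and to $\tilde D(\mu,\la) - D(\mu,\la)$, respectively. The residue theorem gives the first formula in \eqref{res} and
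$$
D(\mu,\la) - \tilde D(\mu,\la) = \sum_{v \in V} (-1)^\eps \bigl(E_v D(\mu,\cdot)\bigr) \tilde P_v(\la).
$$

Now apply $S_u$ in the variable $\mu$. This yields the second formula, because $S_u$ and $E_v$ commute on $D$. Indeed, $D(\mu,\zeta) - I/(\zeta - \mu)$ is holomorphic for $\mu, \zeta \notin \mathcal I$, so the two Cauchy integrals of it can be interchanged. The iterated constant term of $1/(\zeta - \mu)$, taken in either order, is $1/(\la_v - \la_u)$ if $\la_u \ne \la_v$ and $0$ otherwise.
\end{proof}

\subsection{Linear equation in a Banach space}

As in \cite{Bond22}, put
\begin{gather*}
\xi_l := l^{1-n} \sum_{k=1}^{n-1} \Bigl( |\la_{l,k} - \tilde\la_{l,k}| + l^{p_k - p_{k+1}} \sum_{j=k+1}^n |\mathcal N_{j,k}(\la_{l,k}) - \tilde{\mathcal N}_{j,k}(\tilde\la_{l,k})| \Bigr), \\
\theta_l := \xi_l^{-1} \ \text{if } \xi_l \ne 0, \qquad \theta_l := 0 \ \text{if } \xi_l = 0, \qquad
w_{l,k} := l^{-p_{k+1}} \exp\bigl(-\pi x l \cot\tfrac{\pi k}{n}\bigr).
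\end{gather*}
Introduce the normalized functionals
\begin{align*}
\mathcal E_{l,k,0} &:= \theta_l w_{l,k}^{-1} (E_{l,k,0} - E_{l,k,1}), & \mathcal E_{l,k,1} &:= w_{l,k}^{-1} E_{l,k,1}, \\
\mathcal S_{l,k,0} &:= \xi_l w_{l,k} S_{l,k,0}, & \mathcal S_{l,k,1} &:= w_{l,k} (S_{l,k,0} - S_{l,k,1}),
\end{align*}
and put
\begin{equation} \label{defR}
\psi_v := \mathcal E_v \phi, \qquad Q_v(\la) := \mathcal S_v D(\cdot,\la), \qquad R_{v_0,v} := \mathcal E_{v_0} Q_v.
\end{equation}
The same functionals applied to $\tilde\phi$ and $\tilde D$ give $\tilde\psi_v$, $\tilde Q_v$ and $\tilde R_{v_0,v}$. Formulas \eqref{defR} are the $(2 \times 2)$ matrix definitions of \cite[Section~3.2]{Bond22} multiplied out.

Let $m$ be the space of bounded sequences $[\alpha_v]_{v \in V}$ with the supremum norm. Put $\psi(x) := [\psi_v]_{v \in V}$ and $(R(x)\alpha)_{v_0} := \sum_v R_{v_0,v} \alpha_v$, and define $\tilde\psi(x)$ and $\tilde R(x)$ likewise.

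\begin{remark}
We have corrected two misprints in \cite{Bond22}. There the norm of $m$ is printed as a sum, and the factor $\pi$ is missing from the exponent of $w_{l,k}$. This factor is needed for $\psi(x) \in m$. For example, for $y''' = \la y$ with $U_0 = I$ and $0 < x < 1$, the sequence $E_{l,2,\eps}\phi$ oscillates with amplitude of order $l^{-2} e^{\pi x l/\sqrt 3}$.
\end{remark}

By Proposition~\ref{prop:asympt}, the sets $\Lambda_{k \pm 1}$ and $\tilde\Lambda_{k \pm 1}$ go to infinity along the real half-axis opposite to that of $\Lambda_k$. So for large $l$,
\begin{equation} \label{disc}
\text{the disc } \mathcal B_{l,k} := \{ |\la - \la_{l,k}| \le 2l^{n-1} \} \ \text{contains } \tilde\la_{l,k} \ \text{and no point of } \Lambda_{k \pm 1} \cup \tilde\Lambda_{k \pm 1}.
\end{equation}
For such $l$, Lemma~\ref{lem:poles}(iii) with $k \pm 1$ in place of $k$ shows that the $k$-th column and the $(k+1)$-th row of $\mathcal N(\la_{l,k})$ vanish except for their common entry. This entry is $\be_{l,k}$, by triangularity. The same holds for $\tilde{\mathcal N}(\tilde\la_{l,k})$. Hence Proposition~\ref{prop:asympt} gives $\{\xi_l\} \in l_2$. Fix $l_*$ so that \eqref{disc} holds and $\xi_l < 1$ for all $l > l_*$.

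\begin{lem} \label{lem:est}
For $v = (l,k,\eps)$ and $v_0 = (l_0,k_0,\eps_0)$ in $V$,
$$
|\psi_v| \le C, \qquad |R_{v_0,v}| \le \frac{C(\xi_l + l^{-1})}{1 + |\sigma_k l - \sigma_{k_0} l_0|}.
$$
The same bounds hold for $\tilde\psi_v$ and $\tilde R_{v_0,v}$.
\end{lem}

\begin{proof}
The argument is the same with and without tildes. For $l \le l_*$, redefine $\ga_{l,k}$ as the union of small circles around $\la_{l,k,0}$ and $\la_{l,k,1}$, each separating its centre from the rest of $Z$. After decreasing $\de$, these finitely many circles lie in $\mathcal G$.

For $\la \in \ga_{l,k}$, the $n$-th roots of $\la$ are within $O(1)$ of the numbers $-\sigma_k l\, e^{\pi i j/n}$, $j \equiv k \pmod 2$. Among these, the $k$-th and $(k+1)$-th smallest real parts belong to $j = \pm k$ and equal $-\pi l \cot\frac{\pi k}{n}$. Thus
\begin{equation} \label{weights}
r = \sigma_k l + O(1), \qquad W_{k+1} \asymp w_{l,k}, \qquad W_k \asymp l^{p_{k+1} - p_k} w_{l,k} \qquad \text{on } \ga_{l,k}.
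\end{equation}

\smallskip

\textsc{Step 1. The functionals $\mathcal E_v$.} Let $l > l_*$, and let $g$ be holomorphic in $\mathcal B_{l,k}$. Since $|\la_{l,k,0} - \la_{l,k,1}| \le \xi_l l^{n-1}$, the maximum principle and the Schwarz lemma give
\begin{equation} \label{schwarz}
|g(\la_{l,k,\eps})| \le \max_{\ga_{l,k}} |g|, \qquad |g(\la_{l,k,0}) - g(\la_{l,k,1})| \le 2\xi_l \max_{\ga_{l,k}} |g|.
\end{equation}
Let $f$ be a meromorphic row function with poles in $\mathcal I$. If $l > l_*$, assume that $f e_{k+1}$ is holomorphic in $\mathcal B_{l,k}$. Then
\begin{equation} \label{estE}
|\mathcal E_v f| \le C \max_{\ga_{l,k}} \frac{|f e_{k+1}|}{W_{k+1}}.
\end{equation}
This follows from \eqref{weights} and \eqref{schwarz} for $l > l_*$, and from Cauchy's formula for $l \le l_*$. By Lemma~\ref{lem:poles}(i) and \eqref{disc}, we may take $f = \phi$. Then \eqref{growth} gives $|\psi_v| \le C$.

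\smallskip

\textsc{Step 2. The functions $Q_v$.} We claim that
\begin{equation} \label{estQ}
|Q_v(\la) e_j| \le \frac{C(\xi_l + l^{-1})\, W_j(\la)}{1 + |r(\la) - \sigma_k l|}, \qquad \la \in \mathcal G, \quad j = \overline{1,n}.
\end{equation}
Each $Q_v$ has the form $\eta_v \Phi$, where $\eta_v$ is a rational row function that vanishes at infinity and has poles only at $\la_{l,k,0}$ and $\la_{l,k,1}$. So $|Q_v e_j| \le C_v\, r^{-n} r^{n-1} W_j$ on $\mathcal G$, which proves \eqref{estQ} for $l \le l_*$.

Let $l > l_*$. Write $\mu_\eps := \la_{l,k,\eps}$, $\be_0 := \be_{l,k}$ and $\be_1 := \tilde\be_{l,k}$. The row $\Psi_k$ is holomorphic in $\mathcal B_{l,k}$, and $e_{k+1}^T \mathcal N_\eps(\mu_\eps) = \be_\eps e_k^T$. Hence
\begin{equation} \label{formP}
w_{l,k} P_{l,k,\eps}(\la) = w_{l,k} \be_\eps \frac{\Psi_k(\mu_\eps) \Phi(\la)}{\la - \mu_\eps} = \frac{b_\eps T(\la)}{\la - \mu_\eps},
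\end{equation}
where
$$
b_\eps := l^{1-n} w_{l,k} \be_\eps \Psi_k(\mu_\eps) \Theta(l), \qquad T(\la) := l^{n-1} \Theta(l)^{-1} \Phi(\la).
$$
By \eqref{growth} and \eqref{weights}, $w_{l,k} \Psi_k \Theta(l) = O(l^{p_k - p_{k+1}})$ on $\ga_{l,k}$. Also, $\be_\eps = O(l^{n-1+p_{k+1}-p_k})$ and $|\be_0 - \be_1| \le \xi_l l^{n-1+p_{k+1}-p_k}$. So \eqref{schwarz} gives $b_\eps = O(1)$ and $b_0 - b_1 = O(\xi_l)$. Now
$$
Q_{l,k,0} = \xi_l b_0 \frac{T(\la)}{\la - \mu_0}, \qquad
Q_{l,k,1} = \Bigl( b_0 - b_1 + b_1 \frac{\mu_0 - \mu_1}{\la - \mu_1} \Bigr) \frac{T(\la)}{\la - \mu_0}.
$$
By \eqref{dist}, $|\la - \mu_1| \ge c\, l^{n-1}$ on $\mathcal G$, so both rows in front of $T(\la)/(\la - \mu_0)$ are $O(\xi_l)$. By \eqref{growth}, $\|T e_j\| \le C \max\{l, r\}^{n-1} W_j$. Applying \eqref{dist} with $z = \mu_0$, we obtain \eqref{estQ}.

\smallskip

\textsc{Step 3. The entries $R_{v_0,v}$.} The required bound follows from \eqref{estE} for the index $v_0$ and $f = Q_v$, together with \eqref{estQ} and \eqref{weights}. It remains to check that $Q_v e_{k_0+1}$ is holomorphic in $\mathcal B_{l_0,k_0}$ when $l_0 > l_*$.

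The column $\Phi_{k_0+1}$ is holomorphic in this disc, so the only possible poles are $\la_{l,k,0}$ and $\la_{l,k,1}$. For $l \le l_*$, these points lie in $\mathcal B_{l_0,k_0}$ only for finitely many pairs $(v_0,v)$, and we cover those pairs by enlarging $C$. If $l > l_*$ and $\mu_\eps \in \mathcal B_{l_0,k_0}$, then $k \ne k_0 + 1$ by \eqref{disc}. Hence $\Psi_k(\mu_\eps) \Phi_{k_0+1}(\mu_\eps) = 0$, and by \eqref{formP} the singularity is removable.
\end{proof}

\begin{thm} \label{thm:main}
Let $\mathcal L, \tilde{\mathcal L} \in W$ be problems with $F, \tilde F \in \mathfrak F_n$ and with the same numbers $p_{s,a}$, and let $x \in [0,1]$. Then $R(x)$ and $\tilde R(x)$ are norm limits of finite-rank operators in $m$, and so they are compact. The sequences $\psi(x)$ and $\tilde\psi(x)$ belong to $m$ and satisfy the main equation
\begin{equation} \label{main}
(\mathbf I - \tilde R(x))\, \psi(x) = \tilde\psi(x),
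\end{equation}
where $\mathbf I$ is the identity in $m$. The operator $\mathbf I - \tilde R(x)$ has the bounded inverse
$$
(\mathbf I - \tilde R(x))^{-1} = \mathbf I + R(x).
$$
In particular, $\psi(x)$ is the only solution of \eqref{main} in $m$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:est}, $\psi, \tilde\psi \in m$. The sum $\sum_l (1 + |\sigma_k l - t|)^{-2}$ is bounded uniformly in $t \in \mathbb R$. So Lemma~\ref{lem:est} and the Cauchy--Schwarz inequality give
$$
\sup_{v_0 \in V} \sum_{v \colon l > N} |R_{v_0,v}| \le C \Bigl( \sum_{l > N} (\xi_l + l^{-1})^2 \Bigr)^{1/2}, \qquad N \ge 0.
$$
The right-hand side is finite and tends to zero as $N \to \infty$. Thus $R$ is bounded and is the norm limit of its truncations to the columns with $l \le N$. The same holds for $\tilde R$.

For every $(l,k)$ and every meromorphic row function $f$,
$$
\sum_{\eps = 0,1} (-1)^\eps (E_{l,k,\eps} f) \tilde P_{l,k,\eps} = \sum_{\eps = 0,1} (\mathcal E_{l,k,\eps} f) \tilde Q_{l,k,\eps}.
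$$
This is immediate from the definitions, since $E_{l,k,0} = E_{l,k,1}$ when $\xi_l = 0$. For large $N$, the circle $\Gamma_N$ does not separate any pair $\la_{l,k,0}$, $\la_{l,k,1}$. Indeed, their distance is $o(l^{n-1})$, while by \eqref{dist} their distance from $\mathcal G$ is at least $c\, l^{n-1}$. Therefore \eqref{res} implies
\begin{equation} \label{final}
\phi - \tilde\phi = \sum_{v \in V} \psi_v \tilde Q_v, \qquad Q_u - \tilde Q_u = \sum_{v \in V} R_{v,u} \tilde Q_v.
\end{equation}
The convergence is locally uniform in $\mathbb C \setminus \mathcal I$, so we may apply $\mathcal E_{v_0}$ term by term. The resulting series converge absolutely, and we obtain
$$
\psi - \tilde\psi = \tilde R \psi, \qquad R - \tilde R = \tilde R R.
$$
The first relation is \eqref{main}. The second says that $(\mathbf I - \tilde R)(\mathbf I + R) = \mathbf I$. So $\mathbf I - \tilde R$ is surjective. Since $\tilde R$ is compact, $\mathbf I - \tilde R$ is invertible by the Fredholm alternative, and its inverse is $\mathbf I + R$.
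\end{proof}

\section{Conclusion} \label{sec:concl}

We have proved the main theorem of \cite{Bond22} for all $F, \tilde F \in \mathfrak F_n$ and all the boundary forms admitted there. As in that paper, the problems need not be self-adjoint, and different spectra may have common points. Beyond the two quoted asymptotic results, the proof uses block matrix algebra, Cramer's rule, the residue theorem, the Schwarz lemma and the Fredholm alternative.

Once \eqref{main} is solved, the first formula in \eqref{final} recovers the Weyl solutions, as in \cite[Algorithm~3.7]{Bond22}. The subsequent reconstruction of the coefficients for particular classes of operators \cite[Section~4]{Bond22} is a separate question, which we have not revisited.

\end{document}
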